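# A short self-contained proof of the Goldsheid–Sodin theorem on real eigenvalues in the non-Hermitian Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldsheid and Sodin proved that the eigenvalues of the Hatano–Nelson matrix stay real, and exponentially close to the Hermitian eigenvalues, as long as the non-Hermiticity parameter is below the Lyapunov exponent. Their proof, and a later one by Haeming, rest on a lower bound for eigenvalue spacings, which in turn rests on Anderson localisation. We give a short proof that uses neither. It covers every bounded i.i.d. potential and also recovers Haeming's sharp rate. The only probabilistic estimate we quote is the Azuma–Hoeffding inequality.

## 1. Introduction

Let $v_1,v_2,\dots$ be i.i.d. real random variables with $|v_1|\le A$. For $N\ge3$ and $g\ge0$, the Hatano–Nelson matrix [HN] is defined by
$$
(H_N(g)\psi)_k=e^{g}\psi_{k-1}+v_k\psi_k+e^{-g}\psi_{k+1},\qquad k\in\mathbb Z/N\mathbb Z .
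$$
Label its eigenvalues $\lambda_1(g),\dots,\lambda_N(g)$ in any way that is continuous in $g$, and write $\lambda_j=\lambda_j(0)\in[-A-2,A+2]$. The transfer matrices and the Lyapunov exponent are
$$
T_k(z)=\begin{pmatrix}z-v_k&-1\\1&0\end{pmatrix},\qquad \Phi_n=T_n\cdots T_1,\qquad \gamma(E)=\lim_{n\to\infty}\frac1n\,\mathbb E\log\|\Phi_n(E)\| .
$$
The limit exists by subadditivity. Put
$$
t_g=2\cosh Ng-2=e^{Ng}(1-e^{-Ng})^2 .
$$

**Theorem.** *For every $\epsilon>0$ there are $C,c>0$ such that, with probability at least $1-Ce^{-cN}$, the following holds for all $j$ and all $g\in[0,\gamma(\lambda_j)-\epsilon]$.*

*(i) The eigenvalue $\lambda_j(g)$ is real and lies in the disc $|z-\lambda_j|<e^{-\epsilon N/2}$. It is the only eigenvalue of $H_N(g)$ in this disc, counting multiplicity.*

*(ii) Its displacement satisfies*
$$
t_g\,e^{-N(\gamma(\lambda_j)+\epsilon/2)}\le|\lambda_j(g)-\lambda_j|\le t_g\,e^{-N(\gamma(\lambda_j)-\epsilon/2)} .
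$$

### Previous results

Goldsheid and Khoruzhenko [GK1, GK2] showed that the eigenvalues with $g<\gamma(\lambda_j)$ stay near the real axis.

Goldsheid and Sodin [GS, Theorem 1] proved that, with probability tending to one, $\lambda_j(g)$ is real and within $e^{-c(\epsilon)N}$ of $\lambda_j$ for all $j$ and all $g\in[0,\gamma(\lambda_j)-\epsilon]$. Part (i) contains their theorem, with $c(\epsilon)=\epsilon/2$. Besides large deviations for $\|\Phi_n\|$, their proof uses:

- a comparison of the spectral radius of $\Phi_n$ with its norm, obtained from a spectral gap and the Hölder regularity of the stationary measure;
- the Hölder continuity of $\gamma$;
- Bourgain's lower bound on eigenvalue spacings [B], whose proof relies on Anderson localisation.

Haeming [H2] gave a second proof, together with the sharp rate (ii) and the exponential probability bound. It combines inequalities of Last for the discriminant with two results from [H1]. One is a bound on bandwidths, deduced from localisation of the Floquet eigenvectors at the exact Lyapunov rate. The other is a periodic version of Bourgain's spacing bound. These are the only two proofs I know of.

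### What is new

The contribution of this note is the proof, not the statement. It uses no localisation, no spacing or Wegner estimate, no estimate of spectral radii or bandwidths, and no Hölder regularity. It does not even use the positivity of $\gamma$. An exponential spacing bound, which both earlier proofs need as an input, comes out instead as the case $g=0$ of (i). From the theory of random matrix products we need only the basic large deviation bound for the norm, and we prove it in Section 3.

The idea is as follows. Let $P(z)=\det(z-H_N(0))$. The eigenvalues of $H_N(g)$ are the solutions of $P(z)=t_g$, and near $\lambda_j$ the size of $P$ is at most about $e^{N\gamma}$. By Rouché's theorem, it is therefore enough to show that $|P'(\lambda_j)|$ is at least about $e^{N\gamma}$.

Now $|P'(\lambda_j)|$ controls the norm of the transfer matrix once around the ring, *wherever the ring is cut* (Lemma 1). Such a product can be abnormally small, because one part of it can cancel another. Divide the ring into a fixed number of blocks. At all energies simultaneously, cancellation is confined to the two ends of a single block (Lemma 2). We cut the ring at that block, and the resulting product has full size (Lemma 3).

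Several ingredients have well-known ancestors. Lemma 2 is an exclusion of double resonances in the spirit of [vDK]; the polynomial structure of the set of bad energies was exploited in [JZ]. Lemma 3 is a crude form of the avalanche principle of Goldstein and Schlag [GSc]. The picture of one cancellation per energy appears, with different proofs, in Gorodetski and Kleptsyn [GKl] and, in terms of Green functions, in [H1].

**Notation.** We write $|x|$ for the Euclidean norm of a vector and $\|X\|$ for the *Hilbert–Schmidt* norm of a matrix. This choice does not affect $\gamma$. The norm is submultiplicative, and $\|X^{-1}\|=\|X\|\ge1$ for $2\times2$ matrices of determinant one.

## 2. Three elementary lemmas

Let $D_{k,l}(z)$ be the determinant of the tridiagonal matrix with diagonal $z-v_k,\dots,z-v_l$ and off-diagonal entries $-1$. The three-term recursion for these determinants gives
$$
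\Phi_N=\begin{pmatrix}D_{1,N}&-D_{2,N}\\ D_{1,N-1}&-D_{2,N-1}\end{pmatrix}. \tag{1}
$$
Expand $\det(z-H_N(g))$ over permutations. The two rotations of the ring contribute $-e^{Ng}-e^{-Ng}$. Every other contributing permutation is a product of disjoint transpositions of neighbours, in which the factors $e^{\pm g}$ cancel. Those that do not transpose $1$ and $N$ sum to $D_{1,N}$, and those that do sum to $-D_{2,N-1}$. This gives the standard identities
$$
P(z)=\operatorname{tr}\Phi_N(z)-2,\qquad \det(z-H_N(g))=P(z)-t_g . \tag{2}
$$

**Lemma 1 (cut the ring anywhere).** *Let $\lambda$ be an eigenvalue of $H_N(0)$, and let $\Psi=T_k\cdots T_1T_N\cdots T_{k+1}$, $0\le k<N$, be any cyclic shift of the product $\Phi_N$. Then*
$$
\|\Psi(\lambda)\|\le2+2|P'(\lambda)| .
$$

*Proof.* A cyclic shift of $v_1,\dots,v_N$ does not change $P$, so we may assume $\Psi=\Phi_N$. The numbers $D_{2,N}(\lambda)$ and $D_{1,N-1}(\lambda)$ are principal minors of $\lambda-H_N(0)$ of order $N-1$, that is, diagonal entries of its adjugate. The adjugate is real symmetric with eigenvalues $P'(\lambda),0,\dots,0$. By (1), both off-diagonal entries of $\Phi_N(\lambda)$ therefore have modulus at most $|P'(\lambda)|$.

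Every real $2\times2$ matrix satisfies
$$
\|X\|^2=(\operatorname{tr}X)^2+(X_{12}-X_{21})^2-2\det X .
$$
By (2), $\Phi_N(\lambda)$ has trace $2$. Hence $\|\Phi_N(\lambda)\|^2\le2+4P'(\lambda)^2$. ∎

**Lemma 2 (independent bad sets are disjoint).** *Let $F,G$ be independent random real polynomials, nonzero and of degree at most $d$, and let $I$ be a compact interval. Suppose that $\mathbb P\{F(E)\le0\}\le p$ and $\mathbb P\{G(E)\le0\}\le p$ for each $E\in I$. Then*
$$
\mathbb P\{\exists E\in I:\ F(E)\le0\text{ and }G(E)\le0\}\le(2d+1)p .
$$

*Proof.* If such points $E$ exist, the smallest one is the left endpoint of $I$, a root of $F$, or a root of $G$. The first case has probability at most $p$. Conditionally on $F$, the probability that $G\le0$ at one of the at most $d$ roots of $F$ in $I$ is at most $dp$. The third case is symmetric to the second. ∎

**Lemma 3 (gluing).** *Let $m\ge2$, $q\ge1$ and $X_1,\dots,X_m\in SL_2(\mathbb R)$. Suppose that $\|X_i\|\le b$ for all $i$, and $\|X_{i+1}X_i\|\ge2bq$ for $1\le i<m$. Then $\|X_m\cdots X_1\|\ge q^m$.*

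*Proof.* Let $X,Y\in SL_2(\mathbb R)$, let $u$ be a unit vector, and let $u^\perp$ be its rotation by a right angle. Then
$$
YX=(Yu)(X^{\mathsf T}u)^{\mathsf T}+(Yu^\perp)(X^{\mathsf T}u^\perp)^{\mathsf T},
$$
and $|X^{\mathsf T}u^\perp|=|X^{-1}u|$ because $\det X=1$. Hence
$$
\|YX\|\le\|X\|\,|Yu|+\|Y\|\,|X^{-1}u| . \tag{3}
$$
Since $\|X_1\|\ge\|X_2X_1\|/b\ge2q$, there is a unit vector $x_0$ with $|X_1x_0|\ge q$. Put $x_i=X_ix_{i-1}$. Applying (3) with $X=X_i$, $Y=X_{i+1}$ and $u=x_i/|x_i|$ gives
$$
2q|x_i|\le|x_{i+1}|+|x_{i-1}| .
$$
So $|x_i|\ge q|x_{i-1}|$ implies $|x_{i+1}|\ge(2q-1)|x_i|\ge q|x_i|$. By induction, $|x_m|\ge q^m$. ∎

## 3. The large deviation bound

If $v_1$ is almost surely equal to a constant $v$, then every $\lambda_j$ lies in $[v-2,v+2]$. There $\gamma=0$, so the theorem is vacuous. From now on we assume that $v_1$ is not almost surely constant.

The next lemma is classical and goes back to Le Page [LP]; see also [BDF+]. We prove it to keep the paper self-contained. The first half of the proof is Furstenberg's stationary measure argument [F, FK].

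We use the Azuma–Hoeffding inequality in the following form. If $\xi_1,\dots,\xi_k$ is an adapted sequence with $|\xi_i|\le K$, and the conditional mean of each $\xi_i$ given the past is at most $\mu$, then
$$
\mathbb P\Big\{\sum_{i}\xi_i\ge k(\mu+s)\Big\}\le e^{-ks^2/(8K^2)}\qquad(s>0).
$$

**Lemma 4.** *Let $E_0\in\mathbb R$, $\gamma_0=\gamma(E_0)$ and $\eta>0$. There are a closed disc $U\subset\mathbb C$ of positive radius centred at $E_0$, and constants $C,c>0$, such that for all $n$,*
$$
\mathbb P\Big\{\max_{z\in U}\|\Phi_n(z)\|\ge e^{n(\gamma_0+\eta)}\Big\}\le Ce^{-cn}, \tag{4}
$$
$$
\mathbb P\Big\{\|\Phi_n(E)\|\le e^{n(\gamma_0-\eta)}\Big\}\le Ce^{-cn}\quad\text{for each }E\in U\cap\mathbb R . \tag{5}
$$
*In particular, $|\gamma(E)-\gamma_0|\le\eta$ on $U\cap\mathbb R$.*

*Proof.* **Every vector grows at rate $\gamma_0$ on average.** In this half of the proof all matrices are evaluated at $E_0$. Regard unit vectors $x$, up to sign, as points of the projective line, and put $f_n(x)=\mathbb E\log|\Phi_nx|$. We claim that
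$$
\alpha:=\liminf_{n\to\infty}\frac1n\min_xf_n(x)\ge\gamma_0 . \tag{6}
$$

Let $x_n$ minimise $f_n$, and let $\nu_n$ be the average over $0\le k<n$ of the law of the direction of $\Phi_kx_n$. By telescoping, $\int f_1\,d\nu_n=f_n(x_n)/n$. One step of the Markov chain of directions changes $\nu_n$ by at most $2/n$ in total variation. So a suitable subsequence of $(\nu_n)$ converges weakly to a stationary measure $\nu$ with $\int f_1\,d\nu=\alpha$. Telescoping again, $\int f_n\,d\nu=n\alpha$ for all $n$.

The measure $\nu$ has no atoms. Otherwise its heaviest atoms form a finite set $S$, and the identity $\nu\{x\}=\mathbb E\,\nu\{T_1^{-1}x\}$ shows that $T_1$ permutes $S$ almost surely. Then $S$ is invariant under the transfer matrices $T,T'$ of two distinct values $v,v'$ of the potential, and hence under the shear
$$
T(T')^{-1}=\begin{pmatrix}1&v'-v\\0&1\end{pmatrix}.
$$
This forces $S=\{e_1\}$. But $T$ moves the direction $e_1$, a contradiction.

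Thus for every $\theta>0$ there is $s\in(0,1)$ such that $\nu\{x:|\langle x,y\rangle|<s\}\le\theta$ for all unit vectors $y$. Given $X\in SL_2(\mathbb R)$, take $y$ along the longer row of $X$. Then $|Xx|\ge s\|X\|/2$ outside a set of $\nu$-measure at most $\theta$, while $|Xx|\ge\|X\|^{-1}$ for all $x$. Hence
$$
\int\log|Xx|\,d\nu(x)\ge(1-2\theta)\log\|X\|+\log(s/2).
$$
Put $X=\Phi_n$, take expectations, divide by $n$, and let $n\to\infty$. This gives $\alpha\ge(1-2\theta)\gamma_0$, and (6) follows.

**Concentration.** By (6) and the definition of $\gamma_0$, we can fix $m$ such that
$$
\mathbb E\log\max_{z\in U}\|\Phi_m(z)\|<m(\gamma_0+\eta/2),\qquad
\min_{E\in U\cap\mathbb R,\ |x|=1}\mathbb E\log|\Phi_m(E)x|>m(\gamma_0-\eta/2)
$$
hold for $U=\{E_0\}$. Since the potential is bounded, uniform continuity shows that they also hold for a small disc $U$ around $E_0$.

Split $\Phi_n$ into $k=\lfloor n/m\rfloor$ independent blocks of length $m$ and a bounded remainder. By submultiplicativity, $\log\max_U\|\Phi_n\|$ is at most $O(1)$ plus a sum of $k$ bounded i.i.d. variables with mean less than $m(\gamma_0+\eta/2)$. In the other direction,
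$$
\log\|\Phi_n(E)\|\ge\sum_{i=1}^k\log\frac{|\Phi_{im}(E)e_1|}{|\Phi_{(i-1)m}(E)e_1|}-O(1).
$$
These summands are bounded uniformly in $E\in U\cap\mathbb R$, and each has conditional mean greater than $m(\gamma_0-\eta/2)$ given the previous blocks. The Azuma–Hoeffding inequality now gives (4) and (5). The last assertion follows because $\frac1n\log\|\Phi_n(E)\|$ is uniformly bounded. ∎

## 4. Proof of the theorem

Put $\delta=\epsilon/12$. Fix $E_0\in[-A-2,A+2]$, let $\gamma_0=\gamma(E_0)$, and apply Lemma 4 with $\eta=\delta/3$. Let $2r$ be the radius of $U$, and let $I=[E_0-r,E_0+r]$. Finitely many such intervals cover $[-A-2,A+2]$, so it suffices to treat the eigenvalues $\lambda_j\in I$.

On $I$ we have $|\gamma-\gamma_0|\le\delta$. If $\gamma_0<4\delta$, then $\gamma<\epsilon$ on $I$ and there is nothing to prove. So assume $\gamma_0\ge4\delta$. We may also assume that $N$ is large. How large will depend only on $\epsilon$, $E_0$ and the law of $v_1$.

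### Step 1. At each energy, cancellation involves only one block

Set
$$
M=\lceil2\gamma_0/\delta\rceil\ge8,\qquad \ell=N/M,\qquad b=e^{\ell(\gamma_0+\delta)},\qquad q=e^{\ell(\gamma_0-2\delta)}\ge1 .
$$
Note that $M$ does not depend on $N$. Split $\{1,\dots,N\}$ into $M$ consecutive blocks of length $\lfloor\ell\rfloor$ or $\lceil\ell\rceil$, and factor $\Phi_N=X_M\cdots X_1$ accordingly. Read the indices of the blocks modulo $M$. Call $i$ *bad at $E$* if
$$
\|X_{i+1}(E)X_i(E)\|\le2bq .
$$
We claim that, outside an event of probability exponentially small in $N$:

- **(a)** $\|X_i(z)\|\le b$ for all $i$ and all $z\in U$;
- **(b)** for every $E\in I$, any two indices that are bad at $E$ are equal or adjacent modulo $M$.

Statement (a) follows from (4), applied to each of the $M$ blocks.

For (b), note that $X_{i+1}X_i$ has the law of $\Phi_n$ for some $n=2\ell+O(1)$. For large $N$,
$$
2bq=2e^{2\ell(\gamma_0-\delta/2)}\le e^{n(\gamma_0-\delta/3)} .
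$$
So by (5), $i$ is bad at a given $E\in I$ with probability at most $Ce^{-c\ell}$. Being bad at $E$ means that $F_i(E)\le0$, where
$$
F_i(E)=\|X_{i+1}(E)X_i(E)\|^2-(2bq)^2
$$
is a monic real polynomial of degree at most $2N$. If $i$ and $i'$ are neither equal nor adjacent, then $F_i$ and $F_{i'}$ depend on disjoint blocks and are independent. By Lemma 2, (b) fails with probability at most $M^2(4N+1)Ce^{-cN/M}$. This proves the claim.

The rest of the proof is deterministic, and assumes (a) and (b).

### Step 2. The derivative is large at every eigenvalue

Let $\lambda=\lambda_j\in I$. By (b), and since $M\ge4$, there is an index $k$ such that all indices bad at $\lambda$ lie in $\{k-1,k\}$. So Lemma 3 applies, at the energy $\lambda$, to the $M-1$ blocks $X_{k+1},\dots,X_{k+M-1}$. Their product is $\Psi X_k^{-1}$, where $\Psi=X_{k+M-1}\cdots X_{k+1}X_k$ is a cyclic shift of $\Phi_N$. Since $\|X_k^{-1}\|\le b$ and $bq\le e^{2\gamma_0N/M}\le e^{\delta N}$, we get
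$$
\|\Psi(\lambda)\|\ge\frac{q^{M-1}}{b}=\frac{q^M}{bq}\ge e^{N(\gamma_0-3\delta)} .
$$
By Lemma 1, for large $N$,
$$
|P'(\lambda)|\ge e^{N(\gamma_0-4\delta)} . \tag{7}
$$

### Step 3. Rouché's theorem

By (2) and (a), $|P|\le4b^M=4e^{N(\gamma_0+\delta)}$ on $U$. The disc of radius $r$ around $\lambda$ lies in $U$, so Cauchy's estimates give
$$
|P^{(n)}(\lambda)|/n!\le4r^{-n}e^{N(\gamma_0+\delta)}\qquad(n\ge1). \tag{8}
$$
Let $\rho=e^{-6\delta N}=e^{-\epsilon N/2}$, which is at most $r/2$ for large $N$. Recall that $P(\lambda)=0$. For $|w|\le\rho$ and large $N$, (8) and (7) give
$$
|P(\lambda+w)-P'(\lambda)w|\le8r^{-2}e^{N(\gamma_0+\delta)}|w|^2\le\tfrac12|P'(\lambda)w| . \tag{9}
$$
Now let $0\le g\le\gamma(\lambda)-\epsilon$. Then $g\le\gamma_0-11\delta$, so by (7), for large $N$,
$$
0\le t_g\le e^{N(\gamma_0-11\delta)}<\tfrac12|P'(\lambda)|\rho .
$$
Together with (9), this shows that
$$
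\big|\big(P(\lambda+w)-t_g\big)-P'(\lambda)w\big|<|P'(\lambda)w|\qquad\text{for }|w|=\rho .
$$
By Rouché's theorem, the polynomial $P(z)-t_g=\det(z-H_N(g))$ has exactly one zero in the disc $|z-\lambda|<\rho$, and none on its boundary. The polynomial has real coefficients and the disc is symmetric about the real axis, so this zero is real.

As $g$ runs over $[0,\gamma(\lambda)-\epsilon]$, the continuous curve $\lambda_j(g)$ starts at the centre of the disc and never meets its boundary. Hence the zero is $\lambda_j(g)$. This proves (i).

Finally, put $w=\lambda_j(g)-\lambda$ in (9). Since $P(\lambda+w)=t_g$,
$$
\frac{2t_g}{3|P'(\lambda)|}\le|\lambda_j(g)-\lambda|\le\frac{2t_g}{|P'(\lambda)|}.
$$
By (7), by (8) with $n=1$, and since $|\gamma(\lambda)-\gamma_0|\le\delta$,
$$
e^{N(\gamma(\lambda)-5\delta)}\le|P'(\lambda)|\le4r^{-1}e^{N(\gamma(\lambda)+2\delta)} .
$$
As $6\delta=\epsilon/2$, the last two displays give (ii) for large $N$. ∎
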